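# The General Gaussian Multiple Access Wire-Tap Channel: Approximate Secrecy Capacity and the Arithmetic of the Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user General Gaussian Multiple Access Wire-Tap Channel (GGMAC-WT) is studied with secret and open messages and arbitrary powers. An explicit polytope is shown to contain the capacity region up to a constant. It is achievable up to $o(\log P)$, where $P$ is the largest power, exactly when the ratios of the gains are rationally independent. The secrecy sum-capacity is found to within a constant, for all powers, when the gains are Diophantine. This covers almost all gains, and for all other gains the formula fails by an unbounded amount. For every gain vector, the loss in secure degrees of freedom is determined up to a factor depending only on $K$. For two users, the secrecy capacity region is found to within a constant that is uniform in all four link strengths, outside an arbitrarily small set of gain ratios.

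## I. Introduction

The wire-tap channel was introduced by Wyner [1]. It was extended to general broadcast channels in [2] and to Gaussian noise in [3]. Tekin and Yener [4] formulated the GGMAC-WT, gave an achievable region with secret and open messages, and proposed cooperative jamming. They left the capacity region open. For fixed gains, their secrecy rates stay bounded as the powers grow. Random-coding inner bounds were developed further in [5].

Structured codes give unbounded secrecy rates [6], [7]. Using real interference alignment [10], Xie and Ulukus found the sum secure degrees of freedom, $K(K-1)/(K(K-1)+1)$, and then the whole degrees-of-freedom region [8], [9]. These results hold for equal powers and almost all gains, and leave a remainder $o(\log P)$.

Less is known at finite signal-to-noise ratio. Compute-and-forward rates appear in [11]. Fritschek and Wunder [12] gave two-user sum-rate bounds that meet for certain link strengths. Chen and Geng [13] found the generalized degrees of freedom of the symmetric channel with one message and one helper. Both works point to a constant-gap characterization as the next problem.

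In this paper, we obtain three results.

1. For all $K$ and all powers, we determine the region of secret and open rates up to $o(\log P)$. The gap is constant for two users, or for comparable powers (Theorem 1).
2. For all $K$ and all powers, we determine the secrecy sum-capacity to within a constant, and identify exactly the gains for which the formula holds (Theorem 2).
3. For two users, we determine the secrecy capacity region with a gap independent of the link strengths (Theorem 3).

Several ingredients are borrowed. Our basic alignment pattern is that of [8]. Our outer bound applies the two converse lemmas of [8] level by level, extending the splittings in [12], [13]. Nearly invariant subspaces come from [18], [10], and constant gaps outside an outage set from [14]. The effect of rational dependence on interference channels was studied with sumset inequalities in [15]–[17]. We use the entropy calculus of [20] and the binary expansion of dilates from [21]. To remove the $o(\log P)$ term, we split each stream into a bounded number of randomly scaled pieces and apply the energy method for projections [19].

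Section II gives the model. Sections III and IV treat the rate region and the sum rate. Section V treats two users, Section VI gives examples, and Section VII lists what remains open.

## II. System Model and Problem Statement

### A. The Channel

We use the standard form of [4], with $K\ge2$ and $g_k=\sqrt{h_k}>0$:
$$Y=\sum_kX_k+N_{\rm M},\qquad Z=\sum_kg_kX_k+N_{\rm W}.$$
The noises are standard Gaussian, and each codeword satisfies $\|X_k\|^2\le nP_k$. User $k$ encodes a uniform message pair $W_k=(W_k^s,W_k^o)$ with private randomness. The receiver must decode all messages with vanishing average error probability. Collective secrecy requires $I(W_1^s,\dots,W_K^s;Z)=o(n)$.

We write $\mathcal C$ for the capacity region of the rates $(R_k^s,R_k^o)_k$, and $C_\Sigma$ for the largest achievable $\sum_k R_k^s$.

### B. Preliminary Definitions

Logarithms are binary. The notation $\mathcal A\subset\mathcal B+\gamma$ means that $([R_j-\gamma]^+)_j\in\mathcal B$ for every $R\in\mathcal A$. Unless stated otherwise, implied constants may depend on $K$ and $g$, but not on the powers. Put
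$$D=K(K-1),\qquad d_k=\frac{k(k-1)}{k(k-1)+1}.$$

**Definition 1.** Let $\Theta$ be the list of $D+1$ numbers consisting of $1$ and all $g_j/g_k$ with $j\ne k$. The *height* $H(g)$ is the least $\|q\|_\infty$ over nonzero integer vectors $q$ with $q\cdot\Theta=0$. If there is no such vector, then $H(g)=\infty$ and $g$ is *independent*. We call $g$ *Diophantine* if, for some $\omega>0$ and $0<\eta\le1$,
$$|q\cdot\Theta|\ge\eta\|q\|_\infty^{-\omega}\quad\text{for all integer }q\ne0.$$

Almost every $g$ is Diophantine. Indeed, $(q\cdot\Theta)\prod_k g_k$ is a nonzero integer polynomial of degree $K$. By the Remez inequality, it is smaller than $\epsilon$ in modulus on a subset of measure $O(\epsilon^{1/K})$ of any fixed box. The Borel–Cantelli lemma then applies for large $\omega$. By Liouville's inequality, every independent algebraic $g$ is also Diophantine.

## III. Secrecy Rate Regions

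Order the users so that $P_1\ge\dots\ge P_K$. Put $L_k=[\frac12\log P_k]^+$ and $L_{K+1}=0$.

**Definition 2.** The region $\mathcal G$ consists of the nonnegative rates for which there are nonnegative $a_i,b_i,r_{ki},o_{ki}$, $1\le k\le i\le K$, satisfying
$$R_k^s\le\sum_{i\ge k}r_{ki},\qquad R_k^o\le\sum_{i\ge k}o_{ki},\qquad r_{ki}+o_{ki}\le b_i,\tag{1}$$
and, for $m=1,\dots,K$,
$$\sum_{i\ge m}\Big(a_i+\sum_{k\le i}(r_{ki}+o_{ki})\Big)\le L_m,\tag{2}$$
$$\sum_{i\le m}\Big((i-1)a_i+\sum_{k\le i}o_{ki}-b_i\Big)\ge0.\tag{3}$$
The subregion $\mathcal G_0$ is obtained by requiring every summand in (3) to be nonnegative.

The variables with index $i$ describe signals of amplitude $2^{L_i}$, which only users $1,\dots,i$ can send. The variable $a_i$ measures their jamming. Constraint (2) limits the load at the receiver, and (3) lets surplus masking at one level protect weaker signals.

**Theorem 1.**

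(a) For every $g$, $\mathcal C\subset\mathcal G+O(1)$.

(b) If $g$ is independent, then $\mathcal G\subset\mathcal C+o(L_1)$ as $L_1\to\infty$, uniformly in the other powers.

(c) If $g$ is Diophantine, then $\mathcal G_0\subset\mathcal C+O(1)$ and $\mathcal G\subset\mathcal C+O(1+L_2-L_K)$.

Theorem 2 will show that (b) and (c) fail for all other gains.

We use Hoffman's bound [23]: the distance from a point to a nonempty polyhedron $\{x:Ax\le b\}$ is at most a constant, depending only on $A$, times the largest violation of the inequalities.

### A. The Outer Bound

For a random vector $V$ and independent standard Gaussian noise $N$, define
$$I_\ell(V|E)=\tfrac1nI(V;V+2^\ell N\mid E),\qquad I_{\ell,\ell'}=I_\ell-I_{\ell'}\quad(\ell\le\ell'\le\infty),$$
with $I_\infty=0$. We use three properties.

- **(I1)** $I_\ell$ is nonincreasing and 1-Lipschitz in $\ell$, and $I_\ell(\lambda V)=I_{\ell-\log\lambda}(V)$ for $\lambda>0$. Also $I_\ell(X_k|E)\le\frac12$ if $4^\ell\ge P_k$.
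- **(I2)** $I_{\ell,\ell'}(V|E)$ cannot increase when $E$ is enlarged. It cannot decrease when a conditionally independent vector is added to $V$.
- **(I3)** $I_\ell(\cdot|E)$ is subadditive on conditionally independent summands.

For (I2), obtain the noisier observation $V_{\ell'}$ by adding noise to $V_\ell=V+2^\ell N$. Then
$$nI_{\ell,\ell'}=h(V_\ell|V_{\ell'},E)-h(V_\ell|V_{\ell'},V),$$
which proves the first claim. The second follows by conditioning on the added vector. Property (I3) follows from the chain rule.

In converse proofs we omit terms that vanish as $n\to\infty$.

**Lemma 1.** Consider a reliable and secure code, and any users $k_1,\dots,k_J$.

(i) Let $0=\ell_0\le\dots\le\ell_J=\ell$, and let $\bar X_k=X_k+2^\ell N_k$ with independent noises. Then
$$\tfrac1n\sum_kH(W_k|\bar X_k)+\sum_jI_{\ell_{j-1},\ell_j}(X_{k_j}|W_{k_j})\le\ell+\tfrac12\log(K+1)+\tfrac J2 .$$

(ii) If $0\le t_0\le\dots\le t_J=\infty$, then
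$$\sum_jI_{t_{j-1},t_j}(g_{k_j}X_{k_j})\le\sum_kI_{t_0}(g_kX_k|W_k^s).$$

*Proof.* By independence and Fano's inequality,
$$\sum_kH(W_k|\bar X_k)\le I(X;Y|\bar X)-I(X;Y|\bar X,W).$$
The first term is at most $\frac n2\log(1+K4^\ell)$, as is seen by subtracting $\sum_k\bar X_k$ from $Y$. By (I2), the second is at least $n\sum_jI_{\ell_{j-1},\ell_j}(X_{k_j}|\bar X_{k_j},W_{k_j})$.

For $s\le\ell$, two independent observations at noise levels $s$ and $\ell$ are equivalent to one at a level $s'\in[s-\frac12,s]$. Hence
$$I_s(X_k|\bar X_k,W_k)=I_{s'}(X_k|W_k)-I_\ell(X_k|W_k).$$
Removing $\bar X_{k_j}$ from the conditioning therefore costs at most $\frac12$ per term. This proves (i).

In (ii), the left side is at most $I_{t_0}(\sum_k g_kX_k)$ by (I2). Since $t_0\ge0$, secrecy allows us to condition this quantity on all secret messages. Now apply (I3). ∎

*Proof of Theorem 1(a).* For $k\le i$, let $f_{ki}\ge u_{ki}\ge v_{ki}$ be the values of $I_{L_{i+1},L_i}(X_k|E)$ when $E$ is trivial, $W_k^s$ and $W_k$, respectively. Set
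$$r_{ki}=f_{ki}-u_{ki},\quad o_{ki}=u_{ki}-v_{ki},\quad a_i=\max_kv_{ki},\quad b_i=\max_k(f_{ki}-v_{ki}).$$
The message $W_k$ is decodable from $X_k+N$, and $I_{L_k}(X_k|E)\le\frac12$. Telescoping gives (1) up to $\frac12$.

Telescoping also bounds $\sum_{i\ge \max(m,k)}(r_{ki}+o_{ki})$ by $\frac1nH(W_k|X_k+2^{L_m}N)$. Thus Lemma 1(i), applied with the users attaining $a_i$, gives (2) up to $O(1)$.

Let $k_i$ attain $b_i$. Lemma 1(ii) with $t_0=L_{m+1}$, together with (I1), gives
$$\sum_{i\le m}\Big(\sum_{k\le i}u_{ki}-f_{k_ii}\Big)\ge-O(1).$$
The $i$th summand equals $\sum_ko_{ki}+\sum_{k\ne k_i}v_{ki}-b_i$, so (3) holds up to $O(1)$. Hoffman's bound completes the proof. ∎

### B. Coding and Random Superposition

The next lemma uses random binning in the manner of [22].

**Lemma 2.** Let $X_k$ be a function of uniform binary strings $S_k,O_k$ and of private randomness, all independent, with $|X_k|\le\sqrt{P_k}$. Suppose that, in one channel use, $H(S,O|Y)\le e$ and $I(S;Z)\le e$. Then the following rates are achievable:
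$$R_k^s=[H(S_k)-(2K+1)e]^+,\qquad R_k^o=[H(O_k)-e]^+.$$

*Proof.* Take $n$ independent copies. Let $F$ consist of $\lceil n(e+2\epsilon)\rceil$ random linear parity checks of each of the $2K$ strings $S_k^n,O_k^n$. Given $Y^n$, the true strings lie with high probability in a list of size $2^{n(e+\epsilon)}$. So $(Y^n,F)$ determines them with vanishing error probability.

Let $W_k^s$ be an independent random linear hash of $S_k^n$, of rate below $H(S_k)-e-2K(e+2\epsilon)$. We have $H(S_k|Z,(S_j)_{j\ne k})\ge H(S_k)-e$. By the leftover hash lemma [24], $W_k^s$ is asymptotically uniform in total variation, and asymptotically independent of $Z^n$, $F$, the other users' strings $S_j^n$, and the matrices. Applying this to each $k$ in turn gives the same conclusion for the tuple $W^s$.

Fix the matrices and a value of $F$ for which the error probability and the total variation are both small. The strings are now independent and uniform on cosets. Each $W_k^s$ is uniform on an affine subspace, which must be the whole space.

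The encoder draws $S_k^n$ uniformly from its coset subject to the value of $W_k^s$. It uses the index of $O_k^n$ in its coset as the open message. Vanishing total variation gives leakage $o(n)$. Finally, let $\epsilon\to0$. ∎

We build the inputs from *blocks*. A block has finitely many *symbols* $\xi$ and *beams* $\beta$.

- Each symbol belongs to one user, is labelled secret, open or jamming, and is uniform on $\{0,\dots,Q-1\}$. Here $Q$ is a power of two.
- Beam $\beta$ has a level $\ell_\beta$, real weights $w_{\xi\beta}$, and *content* $y_\beta=\sum_\xi w_{\xi\beta}\xi$.

A *scheme* superimposes $M$ copies of blocks. Each copy has its own independent symbols and its own multipliers $c_\beta\in[1,2]$. The owner of $\xi$ adds
$$\frac{\xi}{BQ}\sum_\beta c_\beta2^{\ell_\beta}w_{\xi\beta}$$
to its input. We will always have $2^{\ell_\beta}|w_{\xi\beta}|=O(\sqrt{P_k})$ for the owner $k$. Thus a normalization $B=O(M)$, $B\ge1$, ensures $|X_k|\le\sqrt{P_k}/2$.

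The *coordinates* of a copy are its secret symbols, its open symbols, and the sums of jamming symbols with identical weight vectors. They are independent, have atoms of probability at most $1/Q$, and determine the contents. Each coordinate will be assigned a nonnegative level.

Let $\nu(s)$ be the sum of $\log Q$ over all coordinates of level at most $s$, and put $\nu=\nu(\infty)$. The scheme is *admissible* if $\nu(s)\le s$ for all $s\ge0$.

Two properties of a block are relevant. In the first, the *eavesdropper vector* of a symbol $\xi$ of user $k$ is $g_k(w_{\xi\beta})_\beta$.

- **(A)** The eavesdropper vector of each secret symbol is an integer combination of those of the non-secret symbols.
- **(R)** For every $s$, the contents of the beams above level $s$ determine the coordinates above level $s$.

Under (A), a copy enters $Z$ only through $U+AS$. Here $U$ lists the non-secret symbols, $S$ lists the secret ones, and $A$ is an integer matrix. The leakage of the copy is at most
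$$H(U+AS)-H(U)\le\sum_j\log(1+\|A_j\|_1),$$
where the $A_j$ are the rows of $A$. Hence the scheme has $I(S;Z)=O(M)$, independently of $Q$.

For two independent realizations of the scheme, put
$$\mu=\max_\beta 2^{\ell_\beta}|y_\beta-y'_\beta|/(BQ).$$

**Lemma 3.** For an admissible scheme built from a fixed finite list of blocks, the multipliers can be chosen so that the following hold.

(i) If all copies use the same $Q\ge2$ and satisfy (R), then
$$H(S,O|Y)\le O(M)+O_Q(\log(2+\nu)).$$
The first constant depends only on the numbers of symbols in the blocks.

(ii) Suppose that $M=O(1)$ and that, for some $\Gamma\ge1$ and all integers $t\ge0$,
$$\Pr(\mu\le2^t)\le\Gamma\max_s2^{-2(s-t)+\nu(s)-\nu},\tag{4}$$
where $s$ ranges over $t$ and the coordinate levels above $t$. Then $H(S,O|Y)=O(1)+\log\Gamma$.

*Proof.* Let $\Phi$ list the coordinates, so that $H(\Phi)\le\nu+O(M)$. Let $Y_0$ be the noiseless output. The inequality $h(Y)\ge-\log\int p_Y^2$ gives
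$$I(\Phi;Y)\ge-\log \mathbb E\,e^{-(Y_0-Y_0')^2/4}-1 .$$
Choose the multipliers independently and uniformly. Integrating over the multiplier of the beam that attains $\mu$ bounds the exponential by
$$\min(1,2\sqrt\pi/\mu)\le4\sum_{t\ge0}2^{-t}\mathbf 1\{\mu\le2^t\}.$$
So, for some choice of the multipliers,
$$H(\Phi|Y)\le O(M)+\log\sum_{t\ge0}2^{\nu-t}\Pr(\mu\le2^t).\tag{5}$$

In case (i), distinct values of a content differ by at least some $d>0$, depending on $Q$ and the blocks. Put $\lambda=[\log(BQ/d)]^+$. By (R), the event $\mu\le2^t$ forces all coordinates above level $t+\lambda$ to agree. Its probability is therefore at most $2^{\nu(t+\lambda)-\nu}\le2^{t+\lambda-\nu}$. Use this bound for $t\le\nu$ and the trivial bound for $t>\nu$. The sum in (5) is then at most $(\nu+3)2^\lambda$. Since $M\le\nu$, this proves (i).

In case (ii), insert (4) into (5). A level $s>t$ contributes at most $\Gamma2^{-(s-t)}$, because $\nu(s)\le s$. The choice $s=t$ contributes at most $\Gamma2^{-(t-\ell)}$, where $\ell$ is the largest level not exceeding $t$, or zero if there is none. There are boundedly many levels, so the sum is $O(\Gamma)$. ∎

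If (4) holds for several independent schemes with the same $B$, it holds for their superposition, with the product of the constants $\Gamma$. To see this, multiply the bounds and retain the largest of the maximizing values of $s$.

### C. Achievability

We use three blocks. In each, $i\le i'$ and $\mathcal S'\subset\{1,\dots,i'\}$. We verify (R) for independent $g$.

**Block 1 (jamming at one level, $i'=i$).** There is one beam, and the beam and all coordinates have level $L_i$. Every user $j\le i$ sends a jamming symbol of weight $1$. Every $k\in\mathcal S'$ sends $i-1$ secret symbols, with weights $g_j/g_k$ for $j\le i$, $j\ne k$. Property (A) is immediate, and (R) follows from independence.

**Block 2 (masking by open messages).** Let $\mathcal S,\mathcal O\subset\{1,\dots,i\}$ be disjoint, and fix $j_0\in\mathcal O$. There is a top beam at level $L_i$. For each $j\in\mathcal O\setminus\{j_0\}$ there is a beam $j$ at level $L_{i'}$. Every nonzero weight of user $k$ equals $1/g_k$.

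- Each $j\in\mathcal O$ sends an open symbol on the top beam. If $j\ne j_0$, it sends the same symbol on beam $j$.
- Each $k\in\mathcal S$ sends a secret symbol on the top beam.
- Each $k\in\mathcal S'$ sends a separate secret symbol on every beam $j$.

The first two kinds of coordinate have level $L_i$, and the third has level $L_{i'}$. The eavesdropper vectors of the open symbols generate all integer vectors, which gives (A). The numbers $1/g_k$ are rationally independent. So the top content determines the first two kinds, and the other contents then determine the third. This gives (R).

**Block 3 (jamming for a lower level).** Fix $\epsilon>0$. Let $F_m$ be the rational span of the products of at most $m$ of the numbers $g_j/g_1$. Its dimension grows at most polynomially in $m$. We may therefore choose $F=F_m$ and $F'=F_{m+1}$ with $\dim F\ge(1-\epsilon)\dim F'$.

Fix a basis $(f_p)$ of $F'$. Fix a basis of $F$, scaled so that each of its elements $e$, and each $(g_j/g_1)e$, has integer coordinates in $(f_p)$. There is a top beam at level $L_i$, and one beam at level $L_{i'}$ for each $p$.

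For each $p$, every user $j\le i$ sends a jamming symbol with weight $f_p$ on the top beam and weight $1$ on beam $p$. The $\dim F'$ jamming sums have level $L_i$.

Every $k\in\mathcal S'$ sends one secret symbol, of level $L_{i'}$, for each $j\in\{2,\dots,i\}$ and each basis element $e$. Associate with it the tuple $(t_1,\dots,t_i)$ with $t_1=-(g_j/g_1)e$, $t_j=e$, and all other entries zero. Write $t_l=\sum_pt_{lp}f_p$. The symbol has weight $g_k^{-1}\sum_lg_lt_{lp}$ on beam $p$, and weight $0$ on the top beam.

Since $\sum_lg_lt_l=0$, the integers $t_{lp}$ are the coefficients required in (A).

For (R), the top content determines the jamming sums. After these are removed, beam $p$ carries
$$\sum_{k\in\mathcal S'}\sum_{l\le i}(g_l/g_k)\,t^{(k)}_{lp},$$
where $t^{(k)}$ is the sum of user $k$'s tuples, weighted by its symbols. Independence determines $t_l^{(k)}$ for $l\ne k$. If $k\le i$, the relation $\sum_lg_lt_l^{(k)}=0$ determines the remaining entry. The entries $t_2^{(k)},\dots,t_i^{(k)}$ then determine the symbols.

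*Proof of Theorem 1(b).* Take a solution of (1)–(3). Inside an interval of length $b_i$, choose for each $k\le i$ disjoint subintervals of lengths $r_{ki}$ and $o_{ki}$. Partition the interval into pieces according to the set $\mathcal S$ of users whose secret subinterval covers a point, and the set $\mathcal O$ of users whose open subinterval covers it.

A piece of length $x$ with $\mathcal O=\emptyset$ *demands* $x$ units. Any other piece *supplies* $(|\mathcal O|-1)x$ units. An additional jamming piece of length $a_i$ supplies $(i-1)a_i$ units. The net supply at index $i$ is then the $i$th summand of (3).

By (3), a greedy assignment meets every demand at an index $i'$ from supplies at indices $i\le i'$. Cut the supplying pieces into boundedly many portions, each serving at most one demand. Let $\mathcal S'$ be the secret set of that demand. If there is no demand, take $\mathcal S'=\emptyset$ and $i'=i$.

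Fix $Q$, and realize a portion of length $x$ as follows.

- For an open portion, use $\lfloor x/\log Q\rfloor$ copies of Block 2.
- For a jamming portion with $i'=i$, use $\lfloor x/\log Q\rfloor$ copies of Block 1.
- For any other jamming portion, use $\lfloor x/(\dim F'\log Q)\rfloor$ copies of Block 3.

The coordinates assigned to index $i$ contribute at most $a_i+\sum_k(r_{ki}+o_{ki})$ to $\nu$. So (2) gives admissibility. Up to $O_{\epsilon,Q}(1)$, user $k$ has secret entropy at least $(1-\epsilon)\sum_ir_{ki}$ and open entropy at least $\sum_io_{ki}$.

Lemmas 2 and 3(i) bound the total loss by
$$\epsilon L_1+O_\epsilon(L_1/\log Q)+O_{\epsilon,Q}(\log(2+L_1)).$$
Choose $\epsilon$ small and then $Q$ large. ∎

*Proof of Theorem 1(c).* For a point of $\mathcal G_0$, the assignment can be made with $i'=i$ throughout. Only Blocks 1 and 2 occur, each at a single level $\ell$. Realize a portion of length $x$ with $M_0=\lceil2(\omega+1)\rceil$ copies and $\log Q=\lfloor x/M_0\rfloor$. Omit the portion if $Q=1$. The scheme is admissible, and rounding costs $O(1)$. It remains to verify (4).

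The case $t\ge\ell$ is trivial, so let $\tau=2^{t-\ell}<1$. For one copy, with $v$ coordinates, let $E$ be the event that $|y_\beta-y'_\beta|\le BQ\tau$ for all its beams. Conditioning on all but one coordinate gives
$$\Pr(E)=O(\tau+1/Q).$$

If the two coordinate vectors differ, the Diophantine condition makes some content differ by at least $\eta'Q^{-\omega}$, where $\eta'$ is a constant multiple of $\eta$. If $BQ\tau<\eta'Q^{-\omega}$, it follows that $\Pr(E)\le Q^{-v}$. Otherwise $1/Q=O((\tau/\eta)^{1/(\omega+1)})$. In both cases,
$$\Pr(E)=O\big(\max\{(\tau/\eta)^{1/(\omega+1)},\,Q^{-v}\}\big).\tag{6}$$
For $M_0$ independent copies, the probability is thus $O(\eta^{-3}\max\{\tau^2,Q^{-M_0v}\})$. This is (4). Lemmas 2 and 3(ii) now give $\mathcal G_0\subset\mathcal C+O(1)$.

For the last claim, replace $L_2,\dots,L_K$ by $L_K$. By Hoffman's bound, this moves $\mathcal G$ by $O(L_2-L_K)$. The first summand of (3) is always zero, since it is nonnegative and $b_1\ge o_{11}$. Merge the variables with indices $2,\dots,K$ into index $K$ by addition. This preserves (1) and (2), and makes every summand of (3) nonnegative. The resulting point lies in $\mathcal G_0$. ∎

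*Remark 1.* When all $L_k=L$, the region $\mathcal G$ is given by $R_{\rm tot}:=\sum_j(R_j^s+R_j^o)\le L$ and
$$R_k^s-\sum_{j\ne k}R_j^o\le(K-1)(L-R_{\rm tot})\quad\text{for all }k.$$
With no open messages, this is the polytope of [9], now attained to within a constant.

## IV. Maximization of Sum Rate

**Theorem 2.**

(a) If $g$ is Diophantine, then for all powers $P_1\ge\dots\ge P_K$,
$$C_\Sigma=\sum_{k=2}^K(d_k-d_{k-1})\,\tfrac12\log(1+P_k)+O(1).$$

(b) If $g$ is not Diophantine and all powers equal $P=4^L$, then $d_KL-C_\Sigma$ is unbounded above.

(c) There is a constant $A_K$, depending only on $K$, with the following property. For every $g$ and equal powers $P=4^L$, every limit point of $d_K-C_\Sigma/L$ as $L\to\infty$ lies between
$$\frac{1}{A_K\log(2+H(g))}\quad\text{and}\quad\frac{A_K}{\log(2+H(g))}.$$
In particular, the channel has $d_K$ secure degrees of freedom if and only if $g$ is independent.

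*Proof of (a).* Treat any open messages as private randomness. The proof of Theorem 1(a) then gives (1)–(3) up to $O(1)$, with all $o_{ki}=0$.

Put $r_i=\sum_kr_{ki}\le ib_i$ and $m_i=i(1-d_i)$, so that $(i-1)m_i=d_i$. Then
$$r_i\le d_i(r_i+a_i)-m_i\big((i-1)a_i-b_i\big).$$
The $d_i$ increase and the $m_i$ decrease. Summation by parts with (2) and (3) therefore yields
$$\sum_ir_i\le\sum_{k\ge2}(d_k-d_{k-1})L_k+O(1).$$
This value is attained in $\mathcal G_0$ by
$$a_i=\frac{L_i-L_{i+1}}{i(i-1)+1},\qquad r_{ki}=b_i=(i-1)a_i.$$
Theorem 1(c) completes the proof. ∎

Parts (b) and (c) rest on the following converse.

**Lemma 4.** Let all powers equal $P=4^L\ge1$. Suppose that $q\ne0$ is an integer vector with $|q\cdot\Theta|\le P^{-1/2}$, and put $\Lambda=\log(2+\|q\|_\infty)$. Then
$$d_KL-C_\Sigma\ge\frac{L}{A_K\Lambda}-O_g(1),$$
where the last term does not depend on $q$.

*Proof.* In this proof, an $O(\cdot)$ without a subscript depends only on $K$.

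*Step 1: entropy calculus.* For independent $A$ and $B$, put
$$\delta(A|B)=\tfrac1n[h(A+B)-h(B)]=\tfrac1nI(A;A+B).$$
Every second argument below has finite variance and a nondegenerate Gaussian component, so these quantities are finite. The quantity $\delta$ is unchanged by scaling both arguments. It cannot increase when an independent vector is added to $B$. Moreover,
$$\delta(A_1+A_2|B)\le\delta(A_1|B)+\delta(A_2|B)\quad(A_1,A_2\text{ independent}),\tag{7}$$
$$\delta(A|B)\le\delta(A|E)+\delta(E|B),\tag{8}$$
$$\delta(A_1+A_2|B_1+B_2)\le\delta(A_1|B_1)+\delta(A_2|B_2).\tag{9}$$
In (9), the $B_i$ are independent, but the $A_i$ may be dependent.

Inequality (7) is the chain rule. Inequality (8) follows from $h(A+B)\le h(A+E+B)$. Inequality (9) follows by data processing from the pair $(A_1+B_1,A_2+B_2)$.

Let $U',U''$ be independent copies of $U$, and put $\delta_0=\delta(U|U)$. Data processing from $(U'+U'',U+U'')$ gives $\delta(-U|U)\le2\delta_0$. Inequalities (7)–(9) give $\delta(2U|U)\le4\delta_0$. For $b\in\{0,1\}$, passing through $2U'+U''$ in (8) gives
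$$\delta((2m+b)U|U)\le\delta(mU|U)+6\delta_0.$$
Finally, $\delta(U|mU)=\delta(mU|U)-\log|m|$. Hence, for nonzero integers $m$,
$$\delta(U|mU)\le\delta(mU|U)=O(\log(2+|m|))\,\delta_0.\tag{10}$$

*Step 2: near-optimal codes.* Consider a code with no open messages and secret sum rate $R$. Put
$$\tilde X_k=X_k+N_k,\qquad \tilde Y=\sum_k\tilde X_k,\qquad \tilde Z=\sum_k g_k\tilde X_k,\qquad \mathsf h=\tfrac1n h-\tfrac12\log2\pi e.$$
Define $f_k=\mathsf h(\tilde X_k)$, $u_k=\mathsf h(\tilde X_k|W_k)$, $a=\mathsf h(\tilde Y|W)$ and $z=\mathsf h(\tilde Z)$.

By (I1) and secrecy, $\frac1nI(W;\tilde Z)=O_g(1)$. Reliability, (I1) and (I3) then give, up to $O_g(1)$,
$$R_k+u_k\le f_k\le z\le\sum_ju_j,\qquad u_k\le a,\qquad R+a\le\mathsf h(\tilde Y)\le L.$$
Consequently, up to $O_g(1)$,
$$R\le\sum_k(f_k-u_k)\le Kz-\sum_ku_k\le(K-1)\sum_ku_k\le Da\le D(L-R).$$
The two ends differ by $(D+1)(d_KL-R)$. Put $\varepsilon=d_KL-R+B_g$, with $B_g$ so large that $\varepsilon$ exceeds $1$ and all the $O_g(1)$ terms in this proof. Then $z-f_k$, $a-u_k$ and $Da-R$ are all at most $O(\varepsilon)$.

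For a message tuple $w$, let $U_k$ have the law of $\tilde X_k$ given $W_k=w_k$. Define
$$e(w)=\sum_{j\ne k}\delta(U_j|U_k)+\sum_k\delta\Big(g_k\tilde X_k\,\Big|\,\sum_jg_jU_j\Big).$$
A term of the first sum has mean at most $a-u_k$. A term of the second has mean at most $\delta(g_k\tilde X_k|\tilde Z)+\frac1nI(W;\tilde Z)$. For any $j\ne k$,
$$\delta(g_k\tilde X_k|\tilde Z)\le\delta(g_k\tilde X_k|g_j\tilde X_j)\le z-f_j+O_g(1).$$
Thus $\mathbb E\,e(W)=O(\varepsilon)$.

*Step 3: using the relation.* Fix $w$, and write $e=e(w)$ and $U=U_1$. By (8), $\delta(U|U)\le e$. Choose an entry $\theta_*$ of $\Theta$ whose coefficient $q_*$ is nonzero. Put
$$G=N'+\sum_{\theta\ne\theta_*}\theta\,U^{(\theta)},$$
where the sum runs over the other $D$ entries, the $U^{(\theta)}$ are independent copies of $U$, and $N'$ is standard Gaussian.

For those $D$ entries, $\delta(\theta U|G)\le e$. For the remaining entry, use
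$$q_*\theta_*U=(q\cdot\Theta)U-\sum_{\theta\ne\theta_*}q_\theta\theta U.$$
The hypothesis on $q$ gives $\delta((q\cdot\Theta)U|N')\le1$. So (8)–(10) give $\delta(\theta_*U|G)=O(\Lambda e+1)$.

Let $G_1=\sum_{k,j}(g_j/g_k)U_j^{(k)}$, with independent copies $U_j^{(k)}$ of $U_j$. By (9), $\delta(\tilde Y|G_1)\le e$. By (7) and (8), $\delta(G_1|G)=O(\Lambda e+1)$. Therefore, using (I1) and (I3) in the last step,
$$\mathsf h(\tilde Y)\le\mathsf h(G)+O(\Lambda e+1)\le D\,\mathsf h(U)+O(\Lambda e)+O_g(1).$$
Averaging over $w$ gives
$$R+a\le Da+O(\Lambda\varepsilon)\le R+O(\Lambda\varepsilon).$$
Hence $a=O(\Lambda\varepsilon)$, and so $R=O(\Lambda\varepsilon)$. Since $d_KL\le R+\varepsilon$, we obtain $L=O(\Lambda\varepsilon)$. ∎

*Proof of Theorem 2(b), (c).* If $g$ is not Diophantine, then for every $\omega$ there is a $q\ne0$ with $|q\cdot\Theta|\le2^{-\omega\Lambda}$. At $L=\omega\Lambda$, Lemma 4 gives a gap of at least $\omega/A_K-O_g(1)$. This proves (b).

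An exact relation satisfies the hypothesis of Lemma 4 at every power. This gives the lower bound in (c) when $H(g)<\infty$. When $H(g)=\infty$, it follows from the converse in (a), which holds for every $g$.

For the upper bound, use $\lfloor L/((D+1)\log Q)\rfloor$ copies of Block 1, with $i=K$ and all users in $\mathcal S'$. Property (R) holds whenever $KQ\le H(g)$. The leakage per copy is at most $K\log K$. Lemmas 2 and 3(i) give the sum rate
$$d_KL-O(L/\log Q)-o(L),$$
where the implied constant depends only on $K$.

If $H(g)=\infty$, let $Q\to\infty$. If $4K\le H(g)<\infty$, take the largest permitted $Q$. If $H(g)<4K$, the bound is trivial for large $A_K$. ∎

## V. Two Users with Arbitrary Link Strengths

The constants above depend on the magnitudes of the gains. For $K=2$ we remove this dependence. Let $\mathcal C^s$ be the capacity region of the secret rates $(R_1,R_2)$ alone. Put
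$$\sigma^2=1+\sum_kh_k\min(P_k,1),$$
$$p_k=\Big[\tfrac12\log\min\Big(P_k,\frac{\sigma^2}{h_k}\Big)\Big]^+,\qquad T=\Big[\tfrac12\log\frac{\min_kh_kP_k}{\sigma^2}\Big]^+.$$
Relabel the users so that $\Delta:=p_2-p_1\ge0$.

**Definition 3.** The region $\mathcal G_2$ consists of the nonnegative pairs satisfying
$$R_1\le p_1+T,\qquad R_1+R_2\le\max(p_1+T,\,p_2),$$
$$2R_1+R_2\le p_1+p_2+T,\qquad R_1+2R_2\le2p_2+T,\qquad R_1+R_2\le p_2+\tfrac23T.$$

Write $\rho=\max(g_1/g_2,g_2/g_1)=2^m\theta$, with $m$ an integer and $\theta\in[1,2)$.

**Theorem 3.** For all gains and powers, $\mathcal C^s\subset\mathcal G_2+A$, where $A$ is an absolute constant. Suppose that, for some $\omega>0$ and $0<\eta\le1$,
$$|q_0+q_1\theta+q_2\theta^2|\ge\eta\|q\|_\infty^{-\omega}\quad\text{for all integer }q\ne0.\tag{11}$$
Then $\mathcal G_2\subset\mathcal C^s+A_\omega(1+\log(1/\eta))$, where $A_\omega$ depends only on $\omega$.

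In particular, for $0<\epsilon\le\frac12$, there is a set of $\theta$ of measure at most $\epsilon$ outside which the gap is $O(\log(1/\epsilon))$. This holds with an absolute constant, simultaneously for all powers and link strengths.

*Proof.* In this proof, implied constants are absolute or depend only on $\omega$. Put $\pi_k=\log(\sigma/g_k)$. If $T>0$, then both powers exceed $1$, $p_k=\pi_k$, and $\rho=g_1/g_2=2^\Delta$.

*Converse.* Let $u_k(\ell)=I_\ell(X_k|W_k)$ and $\phi_k(\ell)=I_\ell(X_k)-u_k(\ell)$. Both functions are nonincreasing. Put
$$U_k=u_k(p_k)-u_k(p_k+T),\qquad F_k=R_k-\phi_k(p_k)\ge0.$$

The user minimizing $h_kP_k$ has $I_{\pi_k+T}(X_k)\le\frac12$. Lemma 1(ii), with one interval and $t_0=\log\sigma+T$, therefore gives $\phi_k(\pi_k+T)\le\frac12$ for both users.

Suppose that $T>0$. Apply Lemma 1(ii) with user $k$ on $[\log\sigma,\log\sigma+T]$, and with the user maximizing $h_jP_j$ above this interval. Cancelling common terms gives $\phi_k(\pi_k)\le U_{3-k}+1$.

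If $T=0$, then $\phi_k(p_k)\le\frac12$, because $p_k\ge\min(\pi_k,\frac12\log P_k)$. In both cases,
$$R_k\le F_k+U_{3-k}+O(1),\qquad\phi_k(p_k+T)=O(1).\tag{12}$$

For $\ell\ge0$ and either $j$, Lemma 1(i) gives
$$\sum_k(R_k-\phi_k(\ell))+u_j(0)-u_j(\ell)\le\ell+O(1).$$
Take $\ell$ equal to each right-hand side below. Up to $O(1)$, we obtain
$$F_1\le p_1,\qquad F_1+F_2\le p_2,\qquad R_1\le p_1+T,$$
$$R_1+F_2+U_1\le\max(p_1+T,p_2),\qquad R_1+R_2+U_j\le p_2+T\quad(j=1,2).$$
Substituting (12) yields the first four inequalities of $\mathcal G_2$. The fifth follows from
$$3(R_1+R_2)\le F_1+F_2+\sum_j(R_1+R_2+U_j)+O(1).$$

*Achievability.* Each user adds private noise, uniform on an interval of length $\sqrt{\min(P_k,1)}$ centered at zero. This costs $O(1)$ in $H(S,O|Y)$. The total noise at the eavesdropper then has entropy at least $\log\sigma-O(1)$ and variance at most $\sigma^2$.

We use five one-beam blocks, each named by its mass.

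- $f_k$, for $k=1,2$: one secret symbol of user $k$, with weight $1$ and beam level $p_k$.
- $x$: beam level $p_1+T$. Both users jam with weight $1$. Users 1 and 2 send secret symbols with weights $\rho^{-1}$ and $\rho$.
- $y_1$: beam level $p_2+T$. User 2 jams with weight $1$, and user 1 sends a secret symbol with weight $\rho^{-1}$.
- $y_2$: beam level $p_1+T$. User 1 jams with weight $1$, and user 2 sends a secret symbol with weight $\rho$.

The last three blocks are used only when $T>0$, and they satisfy (A). The first two are used only when $p_k>0$. They reach the eavesdropper with amplitude $O(\sigma)$, so they leak $O(1)$.

Give a coordinate of weight $w$ the level $\ell_\beta+\log w$. Realize each block with $M_0=\lceil6(\omega+1)\rceil$ copies and $\log Q=\lfloor\text{mass}/M_0\rfloor$. The secret entropies are then $f_k+x+y_k-O(1)$. The loads are at most:

- $f_1$ at level $p_1$, and $f_2$ at level $p_2$;
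- $x$ at level $p_1+T-\Delta$;
- $x+y_1+y_2$ at each of the levels $p_1+T$ and $p_2+T$.

Put $x_*=\min(T-2\Delta,T/3)$ and $y_*=[3\Delta-T]^+$. The table lists the nonzero vertices of $\mathcal G_2$ that are needed to generate it by time-sharing and lowering rates. Adding the loads in increasing order of level shows that each row is admissible.

| Range | Vertex | Masses (others zero) |
|---|---|---|
| $T\le\Delta$ | $(0,\ p_2)$ | $f_2=p_2$ |
| $T\le\Delta$ | $(p_1+T,\ \Delta-T)$ | $f_1=p_1,\ f_2=\Delta-T,\ y_1=T$ |
| $T>\Delta$ | $(p_1+y_1,\ 0)$ | $f_1=p_1,\ y_1=(T+\Delta)/2$ |
| $T>\Delta$ | $(0,\ p_2+y_2)$ | $f_2=p_2,\ y_2=\min(T-\Delta,T/2)$ |
| $\Delta<T\le2\Delta$ | $(p_2,\ T-\Delta)$ | $f_1=p_1,\ f_2=T-\Delta,\ y_1=\Delta$ |
| $T>2\Delta$ | $(p_1+x_*+y_*,\ \Delta+x_*)$ | $f_1=p_1,\ f_2=\Delta,\ x=x_*,\ y_1=y_*$ |
| $T>2\Delta$ | $(x_*,\ p_2+x_*+y_*)$ | $f_2=p_2,\ x=x_*,\ y_2=y_*$ |

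It remains to verify (4). For the blocks $f_k$, it follows from the bound $O(\tau+1/Q)$ preceding (6). For the other blocks, coordinate differences are smaller than $2Q$ in modulus, and there are two cases.

Suppose first that $\rho<8Q$. If the coordinate vectors differ, then $\rho$ times the content difference is a nonzero integer polynomial in $\theta$. It has degree at most two and coefficients at most $64Q^3$. By (11), the content difference divided by the largest weight is at least a constant times $\eta Q^{-3\omega-2}$. The argument for (6) now applies at the highest coordinate level, with $3\omega+2$ in place of $\omega$. It gives (4) with $\Gamma=O(\eta^{-3})$.

Suppose next that $\rho\ge8Q$. The differing coordinate of largest weight $w$ makes the content difference at least $w/2$. Thus $\mu\le2^t$ forces agreement of all coordinates whose level exceeds $t+\log(2BQ)$.

If no coordinate level lies in $(t,\,t+\log(2BQ)]$, this gives (4) with $s=t$. Otherwise, let $s$ be the highest such level, and condition on all coordinates except the one at level $s$. For each copy, this gives a further factor $O(2^{t-s}+1/Q)=O(2^{t-s})$. Since $M_0\ge2$, (4) follows.

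Lemmas 2 and 3(ii) achieve every listed vertex to within $O(1+\log(1/\eta))$. Time-sharing gives the whole region.

Finally, take $\omega=7$. For a given $q$, inequality (11) fails on a set of $\theta$ of measure $O(\sqrt\eta\,\|q\|_\infty^{-7/2})$. Summing over $q\in\mathbb Z^3\setminus\{0\}$ gives $O(\sqrt\eta)$. Choose $\eta$ to be a small constant multiple of $\epsilon^2$. ∎

*Remark 2.* If (11) fails for every $\eta$ and $\omega$, Theorem 2(b) shows that the gap is unbounded. The arithmetic hypothesis therefore cannot be weakened.

## VI. Examples

For three users with Diophantine gains, Theorem 2 gives
$$C_\Sigma=\tfrac13\log(1+P_2)+\tfrac2{21}\log(1+P_3)+O(1).$$
Raising the largest power changes the secrecy sum-capacity by only a bounded amount.

For two users, $g$ is independent exactly when $g_1/g_2$ is neither rational nor a quadratic irrational. With equal powers and $g_1/g_2=2^{1/3}$, we have $C_\Sigma=\frac13\log(1+P)+O(1)$. With $h_1=2$ and $h_2=1$, the channel has strictly fewer than $\frac23$ secure degrees of freedom.

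In the symmetric helper channel of [13] with cross-link exponent $\frac12\le\alpha\le1$, the normalized parameters are $p_1=0$, $p_2=2-2\alpha$ and $T=2\alpha-1$. Theorem 3 gives
$$\min\{\max(2\alpha-1,\,2-2\alpha),\ \tfrac32-\alpha\},$$
which is the curve found there. The last inequality of $\mathcal G_2$ corresponds to the sum-rate upper bound of [12]. The second inequality supplies a tight converse in the range where [12] reports that one is missing.

## VII. Conclusions and Future Work

We have determined the capacity region of the GGMAC-WT up to $o(\log P)$, and its secrecy sum-capacity up to a constant, for any number of users and any powers. In each case the arithmetic condition on the gains is necessary and sufficient. For two users, the whole secrecy region is known to within a constant that does not depend on the link strengths.

These results do not give the exact capacity, and the constants have not been optimized. For $K\ge3$, the constants depend on the magnitudes of the gains. When $K\ge3$ and $P_2/P_K$ is unbounded, we have not decided whether the $o(\log P)$ term for the whole region can be made constant. The difficulty lies in Block 3, whose efficiency tends to one only as its size grows. The two-way channel of [4] is not treated here.
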